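\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\tl}{\widetilde{\ell}}
\newcommand{\tw}{\widetilde{\omega}}
\newcommand{\orho}{\overline{\rho}}
\newcommand{\op}{\overline{p}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
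\renewcommand{\geq}{\geqslant}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Stabilization of a rigid ball in a compressible fluid]{A short proof of the stabilization of a rigid ball in a compressible viscous fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roy and Takahashi showed that, for small $H^3$ data, a spring and a damper bring a rigid ball immersed in a compressible viscous fluid to rest at a prescribed point. We give a short proof of their existence, uniqueness and stabilization theorems, in the same function spaces. The solution is built on the whole half-line by one contraction in Lagrangian variables. The linear estimate behind it comes from Plancherel's theorem and stationary elliptic regularity. No local theory, high-order energy estimates or weak solutions are involved. The proof also shows that the convergence is exponential, and it asks less of the feedback.
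\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

A viscous gas and a rigid ball of radius $1$ share a container $\Omega\subset\R^3$, which is a bounded domain of class $C^4$. At time $t$ the ball $\mc B(t)$ has its center $h(t)$ in
$\Omega^0=\{x\in\Omega : \dist(x,\partial\Omega)>1\}$, and the gas fills $\mc F(t)=\Omega\setminus\overline{\mc B(t)}$. The density $\rho$ and velocity $u$ of the gas, and the linear and angular velocities $\ell,\omega$ of the ball, obey
\begin{gather}
\partial_t\rho+\div(\rho u)=0,\qquad \rho\,(\partial_tu+u\cdot\nabla u)=\div\sigma\qquad\text{in }\mc F(t),\label{fluid}\\
h'=\ell,\qquad m\ell'=w-\int_{\partial\mc B(t)}\sigma N\,d\Gamma,\qquad
J\omega'=-\int_{\partial\mc B(t)}(x-h)\times\sigma N\,d\Gamma,\label{solid}\\
u=0\ \text{ on }\partial\Omega,\qquad u=\ell+\omega\times(x-h)\ \text{ on }\partial\mc B(t),\label{noslip}\\
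(\rho,u,h,\ell,\omega)|_{t=0}=(\rho_0,u_0,h_0,\ell_0,\omega_0).\label{initial}
\end{gather}
The positive numbers $m$ and $J$ are the mass and moment of inertia of the ball, and the unit normal $N$ points into it. The stress is
\[
\sigma=S(\nabla u)-a\rho^\gamma I,\qquad S(T)=\mu(T+T^\top)+\lambda(\operatorname{tr}T)I,
\]
with $a,\gamma,\mu>0$ and $\lambda+\mu\geq0$. The force $w$ is exerted by a spring and a damper anchored at $h_1\in\Omega^0$:
\begin{equation}\label{feedback}
w=k_p(t)(h_1-h)-k_d\ell .
\end{equation}
We assume that, for some $T_I>0$,
\begin{equation}\label{hyp}
k_d\geq0,\qquad k_p\in W^{1,\infty}(0,\infty),\qquad k_p\equiv1\ \text{ on }[T_I,\infty).
\end{equation}

Fix $\orho>0$. For $0<T\leq\infty$, let $\widehat{\mc S}_T$ be the class of $(\rho,u,\ell,\omega)$ such that $\ell,\omega\in H^2(0,T)$ and
\begin{equation}\label{class}
\begin{aligned}
\rho-\orho&\in L^2(H^3)\cap BC^0(H^3)\cap H^1(H^2)\cap BC^1(H^2)\cap H^2(L^2),\\
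u&\in L^2(H^4)\cap BC^0(H^3)\cap H^1(H^2)\cap BC^1(H^1)\cap H^2(L^2).
\end{aligned}
\end{equation}
In \eqref{class} the outer space refers to $t\in(0,T)$, the inner one to $x\in\mc F(t)$, and $BC$ means bounded and continuous. The norm of $\widehat{\mc S}_T$ is the sum of all these norms.

Such regularity requires compatible data. Let $\sigma_0$ be the initial stress. The initial accelerations prescribed by the equations are
\[
u_1=\frac{\div\sigma_0}{\rho_0},\qquad
\ell_1=\frac1m\Big(w(0)-\int_{\partial\mc B(0)}\sigma_0N\,d\Gamma\Big),\qquad
\omega_1=-\frac1J\int_{\partial\mc B(0)}(x-h_0)\times\sigma_0N\,d\Gamma .
\]
Evaluating \eqref{noslip} and its derivative along particle paths at $t=0$ gives the conditions
\begin{gather}
u_0=u_1=0\ \text{ on }\partial\Omega,\qquad u_0=\ell_0+\omega_0\times(x-h_0)\ \text{ on }\partial\mc B(0),\label{comp1}\\
u_1=\ell_1+\omega_1\times(x-h_0)+\omega_0\times\big(\omega_0\times(x-h_0)\big)\ \text{ on }\partial\mc B(0).\label{comp2}
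\end{gather}

\begin{thm}\label{thm:existence}
Let $h_1\in\Omega^0$ and $\orho>0$, and assume \eqref{hyp}. There are $\delta,C,\eta>0$ with the following property. Let $h_0\in\Omega^0$, $\rho_0,u_0\in H^3(\mc F(0))$ and $\ell_0,\omega_0\in\R^3$ satisfy \eqref{comp1}--\eqref{comp2}, let $\rho_0$ have mean value $\orho$, and let
\[
\eps:=\|\rho_0-\orho\|_{H^3(\mc F(0))}+\|u_0\|_{H^3(\mc F(0))}+|\ell_0|+|\omega_0|+|h_0-h_1|\leq\delta .
\]
Then \eqref{fluid}--\eqref{feedback} has a solution in $\widehat{\mc S}_\infty$ such that
\begin{equation}\label{mainest}
\|(\rho,u,\ell,\omega)\|_{\widehat{\mc S}_\infty}+\|h-h_1\|_{L^\infty(0,\infty)}\leq C\eps,
\qquad \dist(h(t),\partial\Omega)>1+\eta\quad(t\geq0).
\end{equation}
For every $T>0$ it is the only solution in $\widehat{\mc S}_T$.
\end{thm}

\begin{thm}\label{thm:decay}
There are $\beta,C>0$ such that the solutions of Theorem \ref{thm:existence} satisfy, for all $t\geq0$,
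\[
\|\rho(t)-\orho\|_{H^3(\mc F(t))}+\|u(t)\|_{H^3(\mc F(t))}+|h(t)-h_1|+|\ell(t)|+|\omega(t)|\leq C\eps\,e^{-\beta t}.
\]
\end{thm}

These statements contain Theorems 1.1 and 1.2 of Roy and Takahashi \cite{RT}. In that paper the convergence comes without a rate, and it is also assumed that $\gamma>3/2$, that $\Omega^0$ is connected, and that $k_p$ is a $C^1$ function, positive for $t>0$, with $k_p(0)=0$ and $0\leq k_p'<k_d/(2T_I^2)$. We have corrected one misprint. In the arXiv version of \cite{RT}, the term $k_d\ell_0$ and the double cross product enter the counterpart of \eqref{comp2} with the opposite signs. The signs above are the ones that every solution of class \eqref{class} must satisfy.

For a free body in a compressible fluid, weak solutions were constructed in \cite{DE,Fei}. Boulakia and Guerrero \cite{BG} obtained small global strong solutions through the energy method of Matsumura and Nishida \cite{MN}. Controls acting on the body were studied in \cite{CMRT,TTW} for Burgers and incompressible fluids; see \cite{TX} for exponential stabilization of a simplified model. The proof in \cite{RT}, the only one we know for the present problem, has four stages: a local existence theorem, high-order a priori estimates that rest on \cite[Section 4]{BG}, a continuation argument, and the identification of the limit of $h$ by the compactness theorem for weak solutions in \cite{Fei}. We use none of them.

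Our scheme is to pass to Lagrangian variables, invert the linearization in exponentially weighted spaces, and apply the contraction principle on $(0,\infty)$. This scheme is well known for a fluid alone, see for instance \cite{ES,DT}. The closest work is that of Haak, Maity, Takahashi and Tucsnak \cite{HMTT}. They apply it to an uncontrolled body in a heat conducting gas, in an $L^p$-$L^q$ class with fewer derivatives, by means of $\mc R$-sectorial operators. Like them, we measure velocities in the frame of the body and view the body as a perturbation of a Dirichlet problem. The divergence form of the Lagrangian equations is as in \cite{Dan}, the Lam\'e operator with a complex coefficient as in \cite{DT}, and the use of Plancherel's theorem for maximal regularity goes back to \cite{dS}.

Three points make the argument short here. First, the displacement of the ball is grouped with the density, so that the spring and the pressure form one skew-adjoint coupling and the anchored state is an isolated equilibrium. Second, the full $H^4$ estimate follows from one elementary bound on the imaginary axis. Third, all nonlinear coefficients lie in one Banach algebra, so no term has to be estimated separately.

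Section \ref{sec:fixed} transforms the system and studies its linear and nonlinear parts. Theorem \ref{thm:existence} is proved in Section \ref{sec:global} and Theorem \ref{thm:decay} in Section \ref{sec:decay}.

\subsection*{Notation and classical results}
We translate the coordinates so that $h_1=0$. We write $\mc B$ for the unit ball, $\mc F=\Omega\setminus\overline{\mc B}$, and $n$ for the outer normal to $\mc F$. We fix $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\overline{\mc B}$. Sobolev spaces are taken on $\mc F$ unless the context says otherwise, and $H^3_\#$ consists of the functions in $H^3$ with mean zero. We set $(\nabla v)_{ik}=\partial_kv_i$, take the divergence of a matrix row by row, and define the matrix $A_\omega$ by $A_\omega y=\omega\times y$. A prime denotes $\partial_t$. Constants $C$ do not depend on the initial data.

A function on the moving domain belongs to $L^2(H^k)$ or $BC^0(H^k)$ if it is the restriction of such a function on $\R^3$. Its norms are computed on $\mc F(t)$, and its time derivatives are distributional derivatives in the space-time region occupied by the gas.

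We shall quote the following facts. None of them involves the coupled system.
\begin{itemize}
\item[(a)] If $\nu\in\mathbb C$, $\operatorname{Re}\nu\geq0$ and $k\in\{0,2\}$, then $-\mu\Delta-\nu\nabla\div$ is an isomorphism from $H^{k+2}\cap H^1_0$ onto $H^k$ (Lax--Milgram and \cite[Theorems 4.16 and 4.18]{McL}).
\item[(b)] The Stokes operator $(q,v)\mapsto(\div v,-\mu\Delta v+\nabla q)$ is an isomorphism from $H^3_\#\times(H^4\cap H^1_0)$ onto $H^3_\#\times H^2$ (Cattabriga's theorem, \cite[Chapter I, Proposition 2.3]{Tem}).
\item[(c)] For $k\in\{0,2\}$, $L^2(H^{k+2})\cap H^1(H^k)\hookrightarrow BC^0(H^{k+1})$. The Dirichlet heat equation, with source in $L^2(L^2)$ and initial value in $H^1_0$, has a solution in $L^2(H^2\cap H_0^1)\cap H^1(L^2)$ that depends continuously on the data \cite{LM}.
\item[(d)] The open subset $\mc D=\{\varphi:\det\nabla\varphi>0\}$ of $\id+H^4(\R^3)^3$ is a topological group of $C^1$ diffeomorphisms. For $0\leq k\leq4$, the map $(g,\varphi)\mapsto g\circ\varphi$ is continuous from $H^k(\R^3)\times\mc D$ to $H^k(\R^3)$, and its operator norm in $g$ is locally bounded in $\varphi$ \cite{IKT}. The flow of a vector field in $L^1(0,T;H^4(\R^3))$ belongs to $C([0,T];\mc D)$ \cite[Section 4]{BV}.
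\end{itemize}

\section{The system in a fixed domain}\label{sec:fixed}

\subsection{Lagrangian change of variables}\label{sec:lagrange}
For small $h_0$, the map $X_0=\id+\chi h_0$ is a smooth diffeomorphism of $\R^3$ taking $\mc F$ onto $\mc F(0)$. Given a solution, define the particle paths $X(t,\cdot):\mc F\to\mc F(t)$ and the rotation $Q(t)$ by
\[
X'=u\circ X,\quad X(0)=X_0,\qquad Q'=A_\omega Q,\quad Q(0)=I .
\]
With $j=\det\nabla X$, the new unknowns are
\begin{equation}\label{unknowns}
q=j\,\frac{\rho\circ X-\orho}{\orho},\qquad \xi=Q^\top h,\qquad v=Q^\top(u\circ X),\qquad \tl=Q^\top\ell,\qquad \tw=Q^\top\omega .
\end{equation}
We group them as $r=(q,\xi)$, $\bv=(v,\tl,\tw)$ and $U=(r,\bv)$. The geometry is recovered from $U$ by
\begin{equation}\label{geometry}
Q=I+\int_0^tQA_{\tw}\,ds,\qquad X=\id+\chi\,\xi(0)+\int_0^tQv\,ds,\qquad G=Q^\top\nabla X,\qquad j=\det G,
\end{equation}
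and \eqref{noslip} becomes
\begin{equation}\label{bc}
v=0\ \text{ on }\partial\Omega,\qquad v=\tl+\tw\times y\ \text{ on }\partial\mc B .
\end{equation}
For any $U$ satisfying \eqref{bc}, the formulas \eqref{geometry} give
\begin{equation}\label{Xboundary}
X=y\ \text{ on }\partial\Omega,\qquad X=\xi(0)+\int_0^tQ\tl\,ds+Qy\ \text{ on }\partial\mc B .
\end{equation}
Thus $G$ fixes the vectors tangent to $\partial\mc B$, and $(\cof G)n=n$ there. Since $\div\cof G=0$, it follows that
\begin{equation}\label{meanzero}
\int_{\mc F}\cof G:\nabla v\,dy=\int_{\partial\mc B}(\tl+\tw\times y)\cdot n\,d\Gamma=0 .
\end{equation}

Let $\op=a\orho^{\gamma}$, $D_t=\partial_t+u\cdot\nabla$, and
\[
\Sigma=\Big[S(\nabla v\,G^{-1})-\op\big((1+q/j)^\gamma-1\big)I\Big]\cof G .
\]
The chain rule and the identity $S(QTQ^\top)=QS(T)Q^\top$ yield
\begin{gather*}
j\,\rho\circ X=\orho\,(j+q),\qquad j'=\cof G:\nabla v,\qquad (D_tu)\circ X=Q(v'+\tw\times v),\\
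\big((\sigma+\op I)\circ X\big)\cof\nabla X=Q\Sigma .
\end{gather*}
The continuity equation says that $j\,\rho\circ X$ is constant in time. Piola's identity gives $j\,(\div\sigma)\circ X=Q\div\Sigma$, and the constant pressure $\op$ exerts neither force nor torque on the ball. Therefore, as long as $X(t)$ is a diffeomorphism, \eqref{fluid}, \eqref{solid} and \eqref{feedback} are equivalent to $\mc P(U)=0$, where
\begin{equation}\label{P}
\mc P(U)=\begin{pmatrix}
q'+\cof G:\nabla v\\[1mm]
\xi'+\tw\times\xi-\tl\\[1mm]
\orho\,(j+q)(v'+\tw\times v)-\div\Sigma\\[1mm]
m(\tl'+\tw\times\tl)+\int_{\partial\mc B}\Sigma n\,d\Gamma+k_p\xi+k_d\tl\\[1mm]
J\tw'+\int_{\partial\mc B}y\times\Sigma n\,d\Gamma
\end{pmatrix}.
\end{equation}
Note that $\mc P(U)$ on $(0,s)$ depends only on $U$ on $(0,s)$.

We now fix the spaces. Let $Z=H^3_\#\times\R^3$, and write $\|r\|_k=\|q\|_{H^k}+|\xi|$. Let $\bH^k=(H^k)^3\times\R^3\times\R^3$, with norm also written $\|\cdot\|_k$. For $k\geq1$, let $\bV^k$ be the subspace of $\bH^k$ defined by \eqref{bc}. On the time interval $(0,\infty)$, set
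\[
\E=H^1(Z)\times\big(L^2(\bV^4)\cap H^1(\bH^2)\cap H^2(\bH^0)\big),\qquad
\F=L^2(Z)\times\big(L^2(\bH^2)\cap H^1(\bH^0)\big).
\]
By (c), $U\in\E$ implies $r\in BC^0(Z)$, $\bv\in BC^0(\bH^3)$ and $\bv'\in BC^0(\bH^1)$. We also need the closed subspaces
\[
\E^0=\{U\in\E: r(0)=0,\ \bv(0)=\bv'(0)=0\},\qquad \F^0=\{(f,\bg)\in\F:\bg(0)=0\}.
\]
Their elements keep their regularity when extended by zero to $t<0$. A subscript $\beta$ on a space indicates an exponential weight: for example $\E_\beta=e^{-\beta t}\E$, with norm $\|e^{\beta t}U\|_\E$.

\subsection{Analysis of a linear problem}
For a matrix field $T$, put
\[
\Div T=\Big(\div T,\ -\int_{\partial\mc B}Tn\,d\Gamma,\ -\int_{\partial\mc B}y\times Tn\,d\Gamma\Big).
\]
Let $c=\gamma\op$ and $M=\diag(\orho,m,J)$. For a stiffness $\kappa\in W^{1,\infty}(0,\infty)$, define
\begin{gather*}
\bA\bv=-\Div S(\nabla v)+(0,k_d\tl,0),\qquad \bB\bv=(\div v,-\tl),\qquad \bC_\kappa r=c\Div(qI)+(0,\kappa\xi,0),\\
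\mc L_\kappa U=\big(r'+\bB\bv,\ M\bv'+\bA\bv+\bC_\kappa r\big).
\end{gather*}
The operator $\mc L_\kappa$ is bounded from $\E$ to $\F$ and from $\E^0$ to $\F^0$. The linearization of $\mc P$ at $0$ will be $\mc L:=\mc L_{k_p}$.

In the next computation and in Lemma \ref{lem:frequency}, functions may be complex valued. Let $\langle\cdot,\cdot\rangle$ be the scalar product of $\bH^0$, and let $(\cdot,\cdot)$ be the scalar product associated with $c\|q\|_{L^2}^2+|\xi|^2$. Green's formula gives $\langle\Div T,\bv\rangle=-\int_{\mc F}T:\nabla\overline v$ for $\bv\in\bV^1$. Extending $v$ to $\mc B$ by $\tl+\tw\times y$ produces an element of $H^1_0(\Omega)$ whose symmetric gradient vanishes in $\mc B$. Hence, for $\bv\in\bV^2$,
\begin{equation}\label{structure}
\langle\bA\bv,\bv\rangle=\int_\Omega\big(\mu|\nabla v|^2+(\lambda+\mu)|\div v|^2\big)\,dy+k_d|\tl|^2,\qquad
\langle\bC_1r,\bv\rangle=-(r,\bB\bv).
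\end{equation}
In particular $\langle\bA\bv,\bv\rangle$ is real, and positive unless $\bv=0$. If $U$ is real and $\mc L_\kappa U=0$ on a time interval, then the energy $E=(r,r)+\langle M\bv,\bv\rangle$ satisfies there
\begin{equation}\label{energy}
\tfrac12E'+\langle\bA\bv,\bv\rangle=(1-\kappa)\,\xi\cdot\tl .
\end{equation}
So $E'\leq CE$, and Gronwall's lemma gives the causality property
\begin{equation}\label{causal}
U\in\E^0\ \text{ and }\ \mc L_\kappa U=0\text{ on }(0,s)\quad\Longrightarrow\quad U=0\text{ on }(0,s).
\end{equation}

\begin{lem}\label{lem:frequency}
For every $\tau\in\R$, the operator
\[
L(\tau)(r,\bv)=\big(i\tau r+\bB\bv,\ i\tau M\bv+\bA\bv+\bC_1r\big)
\]
is an isomorphism from $Z\times\bV^4$ onto $Z\times\bH^2$. If $L(\tau)(r,\bv)=(f,\bg)$ and $\theta=1+|\tau|$, then
\begin{equation}\label{resolvent}
\theta\|r\|_3+\|\bv\|_4+\theta\|\bv\|_2+\theta^2\|\bv\|_0\leq C\big(\|f\|_3+\|\bg\|_2+\theta\|\bg\|_0\big),
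\end{equation}
with $C$ independent of $\tau$.
\end{lem}

\begin{proof}
\underline{Invertibility.} Write $v=v^\circ+\chi\,(\tl+\tw\times y)$ with $v^\circ\in H^4\cap H^1_0$. In the variables $(q,v^\circ)$ and $(\xi,\tl,\tw)$, the operator $L(\tau)$ is the direct sum of
\[
\Lambda(q,v^\circ)=\big(i\tau q+\div v^\circ,\ -\mu\Delta v^\circ-(\lambda+\mu)\nabla\div v^\circ+c\nabla q\big)
\]
and the identity of $\mathbb C^9$, plus terms of finite rank and the compact term $i\tau\orho v^\circ$. The operator $\Lambda$ is an isomorphism from $H^3_\#\times(H^4\cap H^1_0)$ onto $H^3_\#\times H^2$. For $\tau=0$ this is (b), because $\div v^\circ$ is then prescribed. For $\tau\neq0$, eliminating $q$ leaves the operator in (a) with $\nu=\lambda+\mu+c/(i\tau)$.

By the Fredholm alternative it remains to show that $L(\tau)$ is injective. Let $L(\tau)(r,\bv)=0$. Taking the scalar product with $(r,\bv)$ and then the real part, we get $\langle\bA\bv,\bv\rangle=0$ from \eqref{structure}. So $\bv=0$ and $\bC_1r=0$. This gives $\nabla q=0$, hence $q=0$, and then $\xi=0$.

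\underline{The estimate.} Since $L(\tau)^{-1}$ is continuous in $\tau$, \eqref{resolvent} holds on bounded sets of $\tau$. Let $|\tau|\geq1$ and $\bg_1=\bg-\bC_1r$, so that $i\tau M\bv+\bA\bv=\bg_1$. The imaginary part of the scalar product with $\bv$ gives $|\tau|\|\bv\|_0\leq C\|\bg_1\|_0$. Applying (a) to $v^\circ$ with $\nu=\lambda+\mu$ gives
\[
\|\bv\|_{k+2}\leq C\big(\|\bg_1\|_k+|\tau|\|\bv\|_k\big)\qquad(k=0,2).
\]
We use this with $k=0$ and then with $k=2$. As $\|\bC_1r\|_k\leq C\|r\|_{k+1}$, we find
\begin{align*}
Y:=\|\bv\|_4+|\tau|\|\bv\|_2+\tau^2\|\bv\|_0
&\leq C\big(\|\bg_1\|_2+|\tau|\|\bg_1\|_0\big)\\
&\leq C\big(\|\bg\|_2+|\tau|\|\bg\|_0+\|r\|_3+|\tau|\|r\|_1\big).
\end{align*}
The equation $i\tau r=f-\bB\bv$ gives $|\tau|\|r\|_k\leq\|f\|_k+C\|\bv\|_{k+1}$ for $k=1,3$. Hence
\[
\|r\|_3+|\tau|\|r\|_1\leq C\|f\|_3+C|\tau|^{-1}Y,\qquad |\tau|\|r\|_3\leq\|f\|_3+CY .
\]
For large $|\tau|$ the term $C|\tau|^{-1}Y$ is absorbed, and \eqref{resolvent} follows.
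\end{proof}

\begin{prop}\label{prop:linear}
There is $\beta>0$ such that $\mc L:\E^0_\beta\to\F^0_\beta$ is an isomorphism.
\end{prop}

\begin{proof}
\underline{Constant stiffness.} Extend $(f,\bg)\in\F^0$ by zero to $t<0$ and apply $L(\tau)^{-1}$ to its Fourier transform in time. By \eqref{resolvent} and Plancherel's theorem, we obtain a real solution of $\mc L_1U=(f,\bg)$ with the regularity of $\E$ on the whole line. On $(-\infty,0)$ its energy is nonnegative, integrable and, by \eqref{energy}, nonincreasing. It therefore vanishes there, so $U\in\E^0$. Together with \eqref{causal}, this shows that $\mc L_1:\E^0\to\F^0$ is an isomorphism.

\underline{Variable stiffness.} Let $\mc T=\mc L_1^{-1}(\mc L_1-\mc L)$, acting on $\E^0$. The only nonzero component of $(\mc L_1-\mc L)U$ is $(1-k_p)\xi$, in the equation for $\tl$. This has two consequences. First, $\|\mc TU\|_\E\leq C\|\xi\|_{H^1(0,T_I)}$. Second, the components of $\mc TU$ satisfy $\xi'=\tl$, so the $\xi$-component of $\mc TU$ is bounded in $H^2(0,T_I)$ by $C\|U\|_\E$. Since $H^2(0,T_I)$ embeds compactly in $H^1(0,T_I)$, the operator $\mc T^2$ is compact. By \eqref{causal}, both $I-\mc T=\mc L_1^{-1}\mc L$ and $I+\mc T=\mc L_1^{-1}\mc L_{2-k_p}$ are injective. Their product $I-\mc T^2$ is then invertible, by the Fredholm alternative. So $I-\mc T$ is onto, and $\mc L:\E^0\to\F^0$ is an isomorphism.

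\underline{The weight.} We have $e^{\beta t}\mc L(e^{-\beta t}U)=\mc LU-\beta\,(r,M\bv)$. For small $\beta$, this is a small perturbation of $\mc L:\E^0\to\F^0$, hence again an isomorphism.
\end{proof}

This $\beta$ is fixed from now on. Nonzero initial values are handled by a lifting.

\begin{lem}\label{lem:lift}
Given $r_0\in Z$, $\bv_0\in\bV^3$ and $\bv_1\in\bV^1$, there is $U_*=(r,\bv)\in\E_\beta$ with $r(0)=r_0$, $\bv(0)=\bv_0$, $\bv'(0)=\bv_1$ and
$\|U_*\|_{\E_\beta}\leq C(\|r_0\|_3+\|\bv_0\|_3+\|\bv_1\|_1)$.
\end{lem}

\begin{proof}
It is enough to construct $U_*$ for $0<t<1$ and to multiply it by a cutoff in time. Take $r=r_0$. Subtracting from $\bv$ a function $(\chi\,(\tl+\tw\times y),\tl,\tw)$ with $\tl,\tw$ affine in $t$, we may assume that $\bv_0=(v_0,0,0)$ and $\bv_1=(v_1,0,0)$, where $v_0\in H^3\cap H^1_0$ and $v_1\in H^1_0$.

Choose $g\in L^2(H^2)\cap H^1(L^2)$ with $g(0)=v_1-\Delta v_0\in H^1$, for instance by extending this function to $\R^3$ and running the heat flow. By (c) there is $z\in L^2(H^2\cap H^1_0)\cap H^1(L^2)$ with $z'-\Delta z=g'$ and $z(0)=v_1$. Let $\Delta_D$ be the Dirichlet Laplacian and put $v=\Delta_D^{-1}(z-g)$. Then $v\in L^2(H^4\cap H^1_0)$ by (a), $v'=z$, and $v(0)=v_0$. Each step is bounded in the norms indicated, so $\bv=(v,0,0)$ has the required properties.
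\end{proof}

\subsection{Estimates of the nonlinear terms}

\begin{prop}\label{prop:smooth}
The map $\mc P$ is of class $C^1$ from a neighborhood of $0$ in $\E_\beta$ to $\F_\beta$. Moreover, $\mc P(0)=0$ and $D\mc P(0)=\mc L$.
\end{prop}

\begin{proof}
Let $\M=\{\phi\in L^\infty(H^3):\phi'\in L^2(H^3)\}$. In dimension three, $H^3\cdot H^k\subset H^k$ for $0\leq k\leq3$. Since also $H^1(H^k)\hookrightarrow L^\infty(H^k)$, Leibniz' rule shows that $\M$ is a unital Banach algebra, and that multiplication is continuous from $\M\times W$ to $W$ when
\begin{equation}\label{modules}
W=L^2_\beta(H^k)\quad\text{or}\quad W=H^1_\beta(H^k),\qquad 0\leq k\leq3 .
\end{equation}
Because $\beta>0$, the map $\phi\mapsto\int_0^t\phi\,ds$ is bounded from $L^2_\beta(H^3)$ to $\M$.

It follows that $Q\mapsto\int_0^tQA_{\tw}\,ds$ is an operator on $\M^{3\times3}$ of norm at most $C\|U\|_{\E_\beta}$, and it depends linearly on $U$. By the Neumann series, the solution $Q\in\M^{3\times3}$ of \eqref{geometry} is a smooth function of $U$ near $0$. The same is then true of
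\[
G=Q^\top\Big(I+\xi(0)\otimes\nabla\chi+\int_0^tQ\nabla v\,ds\Big),
\]
which equals $I$ at $U=0$. The function $\psi(s)=((1+s)^\gamma-1)/s$ is analytic near $0$, with $\psi(0)=\gamma$. Summing power series in $\M$, we conclude that
\begin{equation}\label{coefficients}
\tw,\qquad j+q,\qquad G^{-1},\qquad\cof G,\qquad \pi:=\op\,j^{-1}\psi(q/j)
\end{equation}
have entries in $\M$ that depend smoothly on $U$. Their values at $U=0$ are $0$, $1$, $I$, $I$ and $c$.

Now $\Sigma=[S(\nabla v\,G^{-1})-\pi qI]\cof G$. Both $\nabla v$ and $q$ belong to $L^2_\beta(H^3)\cap H^1_\beta(H^1)$, so by \eqref{modules} $\Sigma$ is a smooth function of $U$ with values in this space. By the trace theorem, $\Div$ maps this space boundedly into $L^2_\beta(\bH^2)\cap H^1_\beta(\bH^0)$. The latter space also contains $\bv$, $\bv'$ and $(0,k_p\xi,0)$. Hence, by \eqref{modules} again, the last three rows of \eqref{P} are smooth with values in it. In the same way the first two rows are smooth with values in $L^2_\beta(H^3\times\R^3)$, and the first has mean zero by \eqref{meanzero}.

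Finally, \eqref{P} is linear in $U$ once the coefficients \eqref{coefficients} are frozen. So $\mc P(0)=0$, and $D\mc P(0)$ is obtained by freezing them at $U=0$, which gives $\mc L$.
\end{proof}

\section{Global in time existence and uniqueness}\label{sec:global}

\subsection{The fixed point}\label{sec:contraction}
Take data as in Theorem \ref{thm:existence}, with $\delta$ small. Let $(r_0,\bv_0)$ be the value of \eqref{unknowns} at $t=0$, and let
\[
\bv_1=\big(u_1\circ X_0-\omega_0\times(u_0\circ X_0),\ \ell_1-\omega_0\times\ell_0,\ \omega_1\big).
\]
The condition on the mean of $\rho_0$ says that $r_0\in Z$. The conditions \eqref{comp1}--\eqref{comp2} say that $\bv_0\in\bV^3$ and $\bv_1\in\bV^1$. The three norms are at most $C\eps$, so Lemma \ref{lem:lift} provides $U_*$ with $\|U_*\|_{\E_\beta}\leq C\eps$.

Whenever $U(0)=(r_0,\bv_0)$, the identities of Section \ref{sec:lagrange} show that the last three rows of $\mc P(U)$ at $t=0$ are
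\begin{equation}\label{timezero}
\diag\big((\rho_0\circ X_0)\det\nabla X_0,\ m,\ J\big)\,\big(\bv'(0)-\bv_1\big).
\end{equation}
Thus $\mc P$ maps the small elements of $U_*+\E^0_\beta$ into $\F^0_\beta$.

Let $K$ be the norm of $\mc L^{-1}:\F^0_\beta\to\E^0_\beta$. By Proposition \ref{prop:smooth}, there is $R>0$, independent of the data, such that $\|D\mc P(U)-\mc L\|\leq1/(2K)$ for $\|U\|_{\E_\beta}\leq2R$. For $\delta$ so small that $\|U_*\|_{\E_\beta}\leq R$, we can define
\[
\Phi(U)=U-\mc L^{-1}\mc P(U)\qquad\text{on}\qquad
\mc K=\big\{U\in U_*+\E^0_\beta:\|U-U_*\|_{\E_\beta}\leq R\big\}.
\]
For $U_1,U_2\in\mc K$ we have
\[
\Phi(U_1)-\Phi(U_2)=\mc L^{-1}\big[\mc L(U_1-U_2)-\mc P(U_1)+\mc P(U_2)\big],
\]
so $\Phi$ is $\frac12$-Lipschitz by the mean value inequality. Also $\|\Phi(U_*)-U_*\|_{\E_\beta}\leq K\|\mc P(U_*)\|_{\F_\beta}\leq C\eps$, which is less than $R/2$ for small $\delta$. Hence $\Phi$ is a contraction of $\mc K$ into itself. Its fixed point $U$ satisfies
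\begin{equation}\label{fixedpoint}
\mc P(U)=0,\qquad\|U\|_{\E_\beta}\leq C\eps,\qquad\|U-U_*\|_{\E_\beta}<R .
\end{equation}

\subsection{Proof of Theorem \ref{thm:existence}}

\begin{proof}
\underline{Existence.} Define $Q$ and $X$ from $U$ by \eqref{geometry}, and put $(h,\ell,\omega)=(Q\xi,Q\tl,Q\tw)$. The matrix $Q$ is a rotation with $Q'$ and $Q''$ bounded. The second row of \eqref{P} gives $h'=\ell$. Since $|h|=|\xi|\leq C\eps$, we have $\dist(h(t),\partial\Omega)>1+\eta$ for a fixed $\eta>0$ when $\delta$ is small.

By \eqref{fixedpoint}, $X-\id$ has norm at most $C\eps$ in $BC^0(H^4)$. We extend $X-\id$, $v$ and $q/j$ to $\R^3$ with a fixed linear operator that is bounded on $H^k$ for $0\leq k\leq4$. Then $X$ is a continuous curve in a small neighborhood of $\id$ in $\mc D$, and by (d) so is $X^{-1}$. By \eqref{Xboundary}, $X(t)$ maps $\partial\mc F$ onto $\partial\mc F(t)$. It therefore maps $\mc F$ onto $\mc F(t)$, by continuity from $t=0$. Set
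\[
u=(Qv)\circ X^{-1},\qquad\rho=\orho+\orho\,(q/j)\circ X^{-1}.
\]
By Section \ref{sec:lagrange}, this is a solution of \eqref{fluid}--\eqref{feedback}.

In the fluid region, $D_t^ku=(\partial_t^k(Qv))\circ X^{-1}$ for $k=1,2$. So (c), (d) and \eqref{fixedpoint} give
\begin{equation}\label{material}
\begin{gathered}
\rho-\orho\in L^2(H^3)\cap BC^0(H^3),\qquad u\in L^2(H^4)\cap BC^0(H^3),\\
D_tu\in L^2(H^2)\cap BC^0(H^1),\qquad D_t^2u\in L^2(L^2),
\end{gathered}
\end{equation}
with norms at most $C\eps$. The same bound holds for $\ell,\omega$ in $H^2(0,\infty)$. The remaining norms in \eqref{class} are bounded by $C\eps$ through the identities
\begin{equation}\label{eulerian}
\begin{aligned}
\partial_tu&=D_tu-u\cdot\nabla u,&
\partial_t^2u&=D_t^2u-u\cdot\nabla(D_tu+\partial_tu)-\partial_tu\cdot\nabla u,\\
\partial_t\rho&=-\div(\rho u),&
\partial_t^2\rho&=-\div(u\,\partial_t\rho+\rho\,\partial_tu),
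\end{aligned}
\end{equation}
and the product rule $H^2\cdot H^k\subset H^k$ for $0\leq k\leq2$. This proves \eqref{mainest}.

\underline{Uniqueness.} Consider any solution in $\widehat{\mc S}_T$ with the same data. We may assume $T<\infty$. Its velocity extends to a field in $L^2(0,T;H^4(\R^3))$, whose flow is continuous in $\mc D$ by (d). By \eqref{noslip}, this flow carries $\partial\mc F(0)$ onto the boundary of the fluid domain at time $t$, and hence $\mc F(0)$ onto that domain. So the unknowns \eqref{unknowns} of this solution are well defined. We call them $U^\sharp$; they satisfy \eqref{geometry}, \eqref{bc} and $\mc P(U^\sharp)=0$ on $(0,T)$.

The function $U^\sharp$ has the regularity of $\E$ on $(0,T)$. For $\bv^\sharp$, read the first line of \eqref{eulerian} backwards to get the properties of the velocity in \eqref{material}, and apply (d). For $r^\sharp$, use the first two rows of \eqref{P} and \eqref{meanzero}. Moreover $U^\sharp(0)=U(0)$, and $(\bv^\sharp)'(0)=\bv_1$ by \eqref{timezero}. The difference $V=U^\sharp-U$ thus keeps its regularity when extended by zero to $t<0$.

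Let $t_0$ be the largest time in $[0,T]$ such that $V=0$ on $[0,t_0]$, and suppose that $t_0<T$. For $t_0<s<T$, define the reflection
\[
V_s(t)=V(t)\quad(t\leq s),\qquad V_s(t)=3V(2s-t)-2V(3s-2t)\quad(t>s).
\]
The values and the first derivatives match at $t=s$, so $V_s\in\E^0_\beta$. This function is supported in $[t_0,2s-t_0]$, and its norm is at most a constant, depending on $T$, times the $\E$-norm of $V$ over $(t_0,s)$. That norm is made of time integrals, so it tends to $0$ as $s\downarrow t_0$. By the strict inequality in \eqref{fixedpoint}, we can fix $s>t_0$ with $U+V_s\in\mc K$. The closed set
\[
\mc K_s=\{W\in\mc K: W=U^\sharp\text{ on }(0,s)\}
\]
is then nonempty. If $W\in\mc K_s$, then $\mc P(W)=0$ on $(0,s)$, and \eqref{causal} gives $\Phi(W)=W$ on $(0,s)$. So the contraction $\Phi$ preserves $\mc K_s$, and its fixed point $U$ lies in $\mc K_s$. This contradicts the definition of $t_0$. Hence $U^\sharp=U$ on $[0,T]$, and the two solutions coincide by \eqref{geometry} and \eqref{unknowns}.
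\end{proof}

\section{Proof of Theorem \ref{thm:decay}}\label{sec:decay}

\begin{proof}
By (c) and \eqref{fixedpoint}, $\|r(t)\|_3+\|\bv(t)\|_3\leq C\eps e^{-\beta t}$. The matrix $Q(t)$ is a rotation and $1/j$ is bounded in $H^3$. Composition with $X(t)^{-1}$ is bounded on $H^3$, uniformly in $t$. The estimate therefore passes, through \eqref{unknowns}, to $\rho-\orho$, $u$, $h=h-h_1$, $\ell$ and $\omega$.
\end{proof}

\begin{rem}
Even without a rate, weak solutions are not needed to identify the limit of $h$. For $t\geq T_I$, Newton's law reads
\[
h_1-h=m\ell'+k_d\ell+\int_{\partial\mc B(t)}(\sigma+\op I)N\,d\Gamma .
\]
The right side tends to $0$ as soon as $\ell\in H^2(0,\infty)$ and $\rho-\orho$ and $u$ tend to $0$ in $H^2(\mc F(t))$.
\end{rem}

\end{document}
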